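# On the Capacity Achieving Signaling for Frequency Selective MIMO Broadcast Channels with Confidential Messages Using the Asymptotic Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter with $t$ antennas communicates with two receivers over interleaved frequency selective Rayleigh channels, of which it knows only the statistics. Each path of each channel has its own transmit and receive correlation matrices. No commutation, ordering or degradedness is assumed. The transmitter sends a common message and a message that must be kept partly or fully secret from the second receiver.

It is shown that Gaussian superposition coding with artificial noise and time sharing achieves the whole capacity–equivocation region up to a $o(t)$ term. This determines, to first order, the ergodic secrecy capacity and the capacity region with degraded message sets. The proof extends the large system approximation of the mutual information to non-Gaussian inputs, and then establishes an exact extremal inequality for this approximation. It is also shown that the iterative waterfilling algorithm proposed for the single-user problem can fail to converge, and that it can be replaced by a convex program with one variable per path.

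**Keywords:** ergodic capacity, broadcast channels, secrecy capacity, large random matrices, frequency selective MIMO channels.

## I. Introduction

On a single-user MIMO fading channel known to the receiver, Gaussian inputs are optimal and only their covariance matrix has to be designed. For frequency selective channels, Dupuy and Loubaton [1] carried out this design on the large system approximation of Moustakas and Simon [2], and proved that the loss is negligible. The same approach applies to Rician channels [3] and to more general correlation models [4].

With a second receiver, the optimality of Gaussian inputs is itself in question. Csiszár and Körner [5] found the capacity region for a common message and a confidential message. It contains the secrecy capacity and the region with degraded message sets [6]. Their formula, however, involves differences of mutual informations and two auxiliary variables. For fixed channel matrices it is known to be optimized by Gaussian variables [7], [8]. Under fading that is unknown to the transmitter, Gaussian signaling can be strictly suboptimal [9], [10].

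The converses that we have found in the literature on fading channels require a special structure or lose a term of the order of the number of antennas. Lin and Lin [11] treat the uncorrelated wiretap channel when the legitimate receiver has at least as many antennas as the eavesdropper. For broadcast channels, there are constant gap bounds with one antenna [12] and degrees of freedom results for uncorrelated fading [13]. Large system designs such as [14], and artificial noise schemes [15], give achievable rates only.

In this paper, we prove that optimizing Gaussian signals gives the true capacity region to first order, for any two channels that follow the model of [1].

The proof has two parts. We first compare the fading channel with a family of fixed Gaussian channels, for an arbitrary input. For inputs with independent entries, this is the replica formula of [16], [17]. We use a variant of the measurement error identity of [16] and the contact point argument of Mourrat [18], after splitting the input into a bounded number of pieces. We then show that the resulting min–max expression is optimized by Gaussian variables. For this we extend the doubling argument of Geng and Nair [19], which yields the extremal inequality of [20], to four receivers on two levels. The extension needs an ordering between the fixed channels, and a monotonicity property of the canonical equations shows that this ordering costs nothing.

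Section II presents the model and the main result. Section III derives the approximation for arbitrary inputs, and Section IV proves the optimality of Gaussian signaling. Section V settles, in the negative, the convergence question left open in [1].

## II. Problem statement

### A. General notations

We write $|M|$, $\|M\|$ and $\|M\|_F$ for the determinant, spectral norm and Frobenius norm of $M$, and $\preceq$ for the semidefinite order. Inequalities between vectors are entrywise, and $\mathbf 1_l$ is the $l$-th coordinate vector. The symbols $n,n',n''$ denote independent standard circular Gaussian noise vectors. Rates are in nats.

### B. Channel model

Receiver $k\in\{1,2\}$ has $r_k$ antennas and observes $Y_k=(H_k,y_k)$, where

$$y_k=H_kx+n_k,\qquad H_k=\frac1{\sqrt t}\sum_{l=1}^L \big(C_k^{(l)}\big)^{1/2}W_{k,l}\big(\tilde C_k^{(l)}\big)^{1/2}.\tag{1}$$

The matrices $W_{k,l}$ are independent with i.i.d. $\mathcal{CN}(0,1)$ entries, and are drawn afresh at each channel use. The matrix $H_k$ has the law of the frequency response at any frequency, and is the flat channel to which [1] reduces the single-user problem. Thus (1) describes multicarrier transmission with ideal interleaving. The average power constraint is $\mathbb E\|x\|^2\le t$.

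The correlation matrices are positive definite and absorb the noise level. Our only other assumption is that, for a constant $c\ge1$,

$$L\le c,\qquad r_k\le ct,\qquad \|C_k^{(l)}\|\le c,\qquad \|\tilde C_k^{(l)}\|\le c.\tag{2}$$

### C. Capacity region of the channel

A message of rate $R_0$ is sent to both receivers. A message of rate $R_1$ is sent to receiver 1, with equivocation rate at least $R_e$ at receiver 2. For $v\in\mathbb R^5$, let $\mathcal R(v)$ be the set of nonnegative triples such that

$$R_0\le\min(v_1,v_2),\qquad R_0+R_1\le\min(v_3,v_4),\qquad R_e\le\min\big(R_1,(v_5)_+\big).$$

We use the theorem of [5] in its standard form with a power constraint. The capacity region $\mathcal C$ is the closure of the union of the sets $\mathcal R(v)$, where

$$v=\Big(I(U;Y_1),\ I(U;Y_2),\ I(V;Y_1),\ I(U;Y_2)+I(V;Y_1|U),\ I(V;Y_1|U)-I(V;Y_2|U)\Big).\tag{3}$$

The union is over all $(U,V,x)$ such that $U$ is a function of $V$ and $\mathbb E\|x\|^2\le t$. When $v_5<0$, the set $\mathcal R(v)$ is achieved by plain superposition coding.

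Let $I_k(Q)=\mathbb E\log|I+H_kQH_k^H|$. Given $0\preceq\Sigma\preceq Q\preceq K$, take $x=x_0+x_1+x_2$, with independent Gaussian terms of covariances $K-Q$, $Q-\Sigma$ and $\Sigma$. Take $U=x_0$ and $V=(x_0,x_1)$, so that $x_2$ is artificial noise. Then (3) becomes

$$v(K,Q,\Sigma)=(a_1,\ a_2,\ a_1+b_1,\ a_2+b_1,\ b_1-b_2),$$

with $a_k=I_k(K)-I_k(Q)$ and $b_k=I_k(Q)-I_k(\Sigma)$.

Let $\mathcal G$ be the union of the sets $\mathcal R(\mathbb E\,v(K,Q,\Sigma))$ over all finitely valued random triples $(K,Q,\Sigma)$ as above with $\mathbb E\,\mathrm{Tr}K\le t$. Time sharing gives $\mathcal G\subset\mathcal C$. Our main result is the converse.

**Theorem 1.** *For all $c\ge1$ and $\varepsilon>0$, there exist $t_0$ and $P$ such that the following holds for every $t\ge t_0$ and every pair of channels satisfying (2). If $(R_0,R_1,R_e)\in\mathcal C$, then*

$$\big((R_0-\varepsilon t)_+,\ (R_1-\varepsilon t)_+,\ (R_e-\varepsilon t)_+\big)\in\mathcal G.$$

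*Only matrices of trace at most $Pt$ are needed. On these matrices, $I_k$ differs by at most $\varepsilon t$ from the deterministic approximation $\bar I_k$ defined below.*

The slice $R_e=0$ is the region with degraded message sets. The slice $R_0=0$, $R_e=R_1$ gives the following.

**Corollary 1.** *Uniformly under (2), the ergodic secrecy capacity equals*

$$\sup\ \mathbb E\big[I_1(Q)-I_1(\Sigma)-I_2(Q)+I_2(\Sigma)\big]+o(t),$$

*where the supremum is over finitely valued random pairs $0\preceq\Sigma\preceq Q$ with $\mathbb E\,\mathrm{Tr}\,Q\le t$.*

### D. The large system approximation

We omit the index $k$ when only one receiver is involved. For $e\ge0$ and $s>0$ in $\mathbb R^L$, set $C(e)=\sum_le_lC^{(l)}$, $\tilde C(s)=\sum_ls_l\tilde C^{(l)}$ and

$$\nu(e)=\log|I+C(e)|,\qquad \psi(s)=\max_{e\ge0}\{\nu(e)-t\langle s,e\rangle\}.$$

For $S\succeq0$, let $G_S(x|V)=I(x;S^{1/2}x+n\,|\,V)$. Our approximation of $I(x;Y|V)$ is

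$$J(x|V)=\min_{s>0}\big\{G_{\tilde C(s)}(x|V)+\psi(s)\big\}.\tag{4}$$

For a Gaussian input of covariance $Q$, it reduces to

$$\bar I(Q)=\min_{s>0}f(Q,s),\qquad f(Q,s)=\log|I+Q\tilde C(s)|+\psi(s).$$

Appendix D shows that $\bar I$ is the approximation of [1], [2]. Two elementary facts will be used.

1. The function $\psi$ is convex and continuous. It tends to $+\infty$ when any $s_l\to0$. It does not depend on $s_l$ for $s_l\ge c^2$, since $\partial_l\nu\le\mathrm{Tr}\,C^{(l)}\le c^2t$. Hence the above minima are attained.

2. The function $f(Q,s)$ is convex in $\log s=(\log s_l)_l$. Indeed, $|I+Q\tilde C(s)|$ and $|I+C(e)|$ are polynomials with nonnegative coefficients, by the Cauchy–Binet formula. Their logarithms are therefore convex in $\log s$ and $\log e$. Moreover, $\psi(s)=\max_{p\ge0}\{\nu((p_l/s_l)_l)-t\sum_lp_l\}$.

## III. Deriving the large system approximation for arbitrary inputs

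### A. Concentrated inputs

Fix $P\ge1$. We write $a\lesssim b$ if $a$ is at most $b$ times a constant depending only on $c$ and $P$. An input $(V,x)$ is *admissible* if $\|x\|^2\le Pt$, or if $V$ is constant and $x\sim\mathcal{CN}(0,Q)$ with $\mathrm{Tr}\,Q\le Pt$.

We add a dummy path with $C^{(0)}=0$ and $\tilde C^{(0)}=I$. For $\theta=(\lambda,b)\in[0,1]\times\mathbb R_+^{L+1}$, consider the observation $O_\theta=(H,y,z)$, where

$$y=\sqrt\lambda\,Hx+n,\qquad z=\tilde C(b)^{1/2}x+n'.$$

Define the information density and its mean by

$$\iota_\theta=\log\frac{p(y,z|x,H)}{p(y,z|V,H)},\qquad F(\theta)=\mathbb E\,\iota_\theta=I(x;O_\theta|V).$$

Thus $F(1,0)=I(x;Y|V)$ and $F(0,b)=G_{\tilde C(b)}(x|V)$. By sufficiency, increasing $\lambda$ or $b_l$ by $\delta$ amounts to adding an observation $\sqrt\delta Hx+n''$ or $(\delta\tilde C^{(l)})^{1/2}x+n''$.

**Definition 1.** An input is *$\eta$-concentrated* if $\mathbb E|\iota_\theta-F(\theta)|\le\eta t$ for all $\theta\in[0,1]\times[0,c^2+2]^{L+1}$.

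**Proposition 1.** *For each $\eta>0$ there exist $N$ and $t_1$, depending only on $(\eta,c,P)$, such that the following holds for $t\ge t_1$.*

*(i) Admissible Gaussian inputs are $\eta$-concentrated.*

*(ii) Let $\|x\|^2\le Pt$ and let $U$ be a function of $V$. There is a function $T$ of $(V,x)$, with at most $N$ values, with the following property. Except for values $\tau$ of total probability at most $\eta$, both $(U,x)$ and $(V,x)$ are $\eta$-concentrated for both receivers under the conditional law given $T=\tau$.*

The proof is given in Appendix A.

### B. The approximation of $I(x;Y|V)$

**Theorem 2.** *Let $\kappa>0$ be small enough in terms of $c$ and $P$, and let $t\ge\kappa^{-9}$. Every admissible $\kappa^9$-concentrated input satisfies*

$$|I(x;Y|V)-J(x|V)|\lesssim\kappa t.$$

*Proof.* We first obtain an approximate differential equation for $F$, and then deduce the two bounds.

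*1) An equation for $F$.* Let $\Phi$ and $\tilde\Phi$ be the covariance and pseudo-covariance matrices of $x$ given $(V,O_\theta)$. Set

$$e_l=\tfrac1t\mathrm{Tr}(\tilde C^{(l)}\Phi)\in[0,cP],\qquad \bar e_l=\mathbb Ee_l,\qquad \chi=\mathbb E\big(\|\Phi\|_F^2+\|\tilde\Phi\|_F^2\big).$$

The I-MMSE identities [21] state that $F$ is concave in each $b_l$, and that

$$\partial_\lambda F=\mathbb E\,\mathrm{Tr}(H\Phi H^H),\qquad\partial_{b_l}F=t\bar e_l,\qquad\partial_{b_0}^2F=-\chi.$$

For $0<\delta\le1$, define

$$\Delta_l=\bar e_l-\frac{F(\lambda,b+\delta\mathbf 1_l)-F(\lambda,b)}{\delta t}\ge0,\qquad h(\lambda,e)=\mathrm{Tr}\big[C(e)(I+\lambda C(e))^{-1}\big].$$

Note that $h(\lambda,e)=\partial_\lambda[\nu(\lambda e)]$. Since $\lambda h=r-\mathrm{Tr}(I+\lambda C(e))^{-1}$, the function $h$ is concave and nondecreasing in $e$. The following lemma is proved in Appendix B.

**Lemma 1.** *For an admissible $\eta$-concentrated input, $\lambda>0$ and $b\in[0,c^2+1]^{L+1}$,*

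$$|\partial_\lambda F-h(\lambda,\bar e)|\lesssim t^{1/2}\chi^{1/4}+\chi^{1/2}+t\Big(\frac\eta\delta+\sum_l\Delta_l\Big)^{1/2}.\tag{5}$$

We take $\eta=\kappa^9$ and $\delta=\kappa^5$. The right-hand side of (5) is then $\lesssim\kappa^2t$ whenever

$$\chi\lesssim t/\kappa\quad\text{and}\quad\Delta_l\lesssim\delta/\kappa\ \text{ for all }l.\tag{6}$$

By concavity, the same holds on average if (6) holds on average.

*2) Upper bound.* Fix $s>0$, put $s_0=0$, and let $e^\circ$ attain the maximum defining $\psi(s)$. Then $\nabla\nu(e^\circ)\le ts$ and $\langle\nabla\nu(e^\circ),e^\circ\rangle=t\langle s,e^\circ\rangle$. With $\omega$ uniform on $[0,\kappa]^{L+1}$, consider the path

$$b(\lambda)=\omega+\frac1t\int_\lambda^1\nabla_eh(u,e^\circ)\,du.$$

It stays in $[0,c^2+1]^{L+1}$, and $b(0)=\omega+\nabla\nu(e^\circ)/t\le\omega+s$.

For each $\lambda$, (6) holds on average over $\omega$. Indeed, the integral of $\chi$ in $b_0$ is at most $cPt$. Also $\Delta_l\le\bar e_l(b)-\bar e_l(b+\delta\mathbf 1_l)$, whose integral in $b_l$ is at most $cP\delta$.

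By Lemma 1 and the concavity of $h$, up to an error of mean $\lesssim\kappa^2t$,

$$\frac d{d\lambda}F(\lambda,b(\lambda))=h(\lambda,\bar e)-\langle\nabla_eh(\lambda,e^\circ),\bar e\rangle\le h(\lambda,e^\circ)-\langle\nabla_eh(\lambda,e^\circ),e^\circ\rangle.$$

The last expression integrates over $[0,1]$ to $\psi(s)$. Since $0\le\partial_{b_l}F\le cPt$, we obtain $F(1,0)-F(0,s)-\psi(s)\lesssim\kappa t$.

*3) Lower bound.* Put $E=2cP$ and

$$\Psi(\lambda,b)=\max_{e\in[0,E]^{L+1}}\Big\{\nu(e)-\nu(\lambda e)-t\langle b,e\rangle-\kappa t\sum_l(E-e_l)^2\Big\}.$$

The function $\nu(e)-\nu(\lambda e)=\int_\lambda^1h(u,e)\,du$ is concave and nondecreasing in $e$. Hence the maximizer $e^\circ=e^\circ(\lambda,b)$ is unique, $\Psi$ is $C^1$, and $\partial_\lambda\Psi=-h(\lambda,e^\circ)$. Strong concavity also gives

$$\Psi(\lambda,b+u\mathbf 1_l)\le\Psi(\lambda,b)-tue_l^\circ+\frac{tu^2}{4\kappa}\qquad(u\in\mathbb R).\tag{7}$$

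Consider $\Gamma=F+\Psi+\kappa t\lambda$ on $[0,1]\times\mathbb R_+^{L+1}$. If $b_l\ge c^2+2\kappa E$, then $e^\circ_l=0$ and $\Gamma$ is nondecreasing in $b_l$. So $\Gamma$ has a minimizer $(\lambda,b)$ with all $b_l\le c^2+1$.

If $b_l=0$ at this point, then $e_l^\circ=E$ and $\partial_{b_l}\Gamma=t(\bar e_l-E)<0$, which is impossible. Therefore $b>0$ and $\bar e=e^\circ$. Minimality and (7) now give $\chi\le t/(2\kappa)$ and $\Delta_l\le\delta/(4\kappa)$, so (6) holds.

If $\lambda$ were positive, Lemma 1 would give $|\partial_\lambda\Gamma-\kappa t|\lesssim\kappa^2t$. For small $\kappa$ this makes $\partial_\lambda\Gamma$ positive, contradicting minimality. Hence $\lambda=0$. Since $\Psi(1,0)=0$,

$$F(1,0)+\kappa t\ge F(0,b)+\Psi(0,b).$$

Let $s=\nabla\nu(e^\circ)/t$, so that $\psi(s)=\nu(e^\circ)-t\langle s,e^\circ\rangle$. Because $e^\circ_l<E$, the optimality of $e^\circ$ gives $s_l\le b_l-2\kappa(E-e_l^\circ)$, with equality when $e_l^\circ>0$. It follows that $F(0,b)\ge F(0,s)$ and $\psi(s)-\Psi(0,b)\lesssim\kappa t$. Thus $J(x|V)-F(1,0)\lesssim\kappa t$. ∎

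Together with Proposition 1(i), Theorem 2 gives

$$\sup_{\mathrm{Tr}\,Q\le Pt}|I(Q)-\bar I(Q)|=o(t),\tag{8}$$

uniformly under (2).

## IV. Optimality of Gaussian signaling

### A. An extremal inequality for the approximation

The results of this subsection are exact and hold in every dimension. Throughout, $U$ is a function of $V$ and $\mathbb Exx^H\preceq K$.

**Theorem 3.** *If $0\le p_1,p_2\le\min(m_1,m_2)$, then*

$$\begin{aligned}&p_1J_1(x|U)-m_2J_2(x|U)-m_1J_1(x|V)+p_2J_2(x|V)\\&\qquad\le\max_{0\preceq\Sigma\preceq Q\preceq K}\big\{p_1\bar I_1(Q)-m_2\bar I_2(Q)-m_1\bar I_1(\Sigma)+p_2\bar I_2(\Sigma)\big\}.\end{aligned}\tag{9}$$

We need three preliminary results. The first concerns fixed channels and is proved in Appendix C.

**Proposition 2.** *Let $0\prec S_1\preceq S_1'$, $0\prec S_2\preceq S_2'$ and $0\le p_1,p_2<\min(m_1,m_2)$. The supremum over $(U,V,x)$ of*

$$\Theta=p_1G_{S_1}(x|U)-m_2G_{S_2}(x|U)-m_1G_{S_1'}(x|V)+p_2G_{S_2'}(x|V)$$

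*equals the maximum over $0\preceq\Sigma\preceq Q\preceq K$ of*

$$p_1\log|I+QS_1|-m_2\log|I+QS_2|-m_1\log|I+\Sigma S_1'|+p_2\log|I+\Sigma S_2'|.$$

*The maximizing pair $(Q,\Sigma)$ is unique.*

The last function is not concave in $(Q,\Sigma)$. The following classical observation lets uniqueness replace concavity in a minimax exchange.

**Lemma 2.** *Let $\phi(a,b)$ be continuous, with $a$ in a compact set and $b$ in a convex set. Assume that $\phi$ is convex in $b$, and that $\phi(\cdot,b)$ has a unique maximizer $a(b)$ for every $b$. If $b_*$ minimizes $\max_a\phi(a,b)$, then it also minimizes $\phi(a(b_*),\cdot)$.*

*Proof.* Let $b_u=(1-u)b_*+ub$ with $0<u\le1$, and let $m=\max_a\phi(a,b_*)$. Then

$$m\le\phi(a(b_u),b_u)\le(1-u)m+u\,\phi(a(b_u),b).$$

Hence $m\le\phi(a(b_u),b)$. By compactness and uniqueness, $a(b_u)\to a(b_*)$ as $u\to0$. ∎

The third result, proved in Appendix D, removes the ordering constraints of Proposition 2.

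**Lemma 3.** *For $0\preceq\Sigma\preceq Q$ and every vector $\sigma>0$,*

$$\min_{0<s\le\sigma}f(Q,s)-\min_{0<s\le\sigma}f(\Sigma,s)\ \le\ \bar I(Q)-\bar I(\Sigma)\ \le\ \min_{s\ge\sigma}f(Q,s)-\min_{s\ge\sigma}f(\Sigma,s).$$

*Proof of Theorem 3.* By continuity in the weights, we may assume that $0<p_1,p_2<\min(m_1,m_2)$. Fix vectors $s_2$ and $s_1'$ that attain the minimum (4) for $J_2(x|U)$ and $J_1(x|V)$, respectively.

Take any $s_1\le s_1'$ and $s_2'\ge s_2$, and use them to bound $J_1(x|U)$ and $J_2(x|V)$ from above. Proposition 2 applies with $S_k=\tilde C_k(s_k)$ and $S_k'=\tilde C_k(s_k')$. It bounds the left-hand side of (9) by $\max_{Q,\Sigma}\phi$, where

$$\phi=p_1f_1(Q,s_1)-m_2f_2(Q,s_2)-m_1f_1(\Sigma,s_1')+p_2f_2(\Sigma,s_2').$$

The maximizer is unique, and $\phi$ is convex in $(\log s_1,\log s_2')$. By the first fact of Section II-D, $\max_{Q,\Sigma}\phi$ attains its minimum over the allowed pairs $(s_1,s_2')$. Lemma 2 thus provides a single pair $(Q,\Sigma)$ for which the left-hand side of (9) is at most

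$$\Big[p_1\min_{s\le s_1'}f_1(Q,s)-m_1f_1(\Sigma,s_1')\Big]+\Big[p_2\min_{s\ge s_2}f_2(\Sigma,s)-m_2f_2(Q,s_2)\Big].$$

Since $p_1\le m_1$, the first bracket is at most

$$p_1\Big[\min_{s\le s_1'}f_1(Q,s)-\min_{s\le s_1'}f_1(\Sigma,s)\Big]-(m_1-p_1)\bar I_1(\Sigma)\le p_1\bar I_1(Q)-m_1\bar I_1(\Sigma),$$

by the left inequality of Lemma 3. In the same way, the right inequality bounds the second bracket by $p_2\bar I_2(\Sigma)-m_2\bar I_2(Q)$. ∎

### B. Proof of Theorem 1

Let $\mathcal V$ be the convex set of vectors $\mathbb E\,v(K,Q,\Sigma)$ with $\mathbb E\,\mathrm{Tr}K\le t$ and $\mathrm{Tr}K\le Pt$, where $P$ is chosen below. Let $v$ be given by (3). We claim that, for every $w\ge0$ with $\sum_iw_i=1$,

$$\langle w,v\rangle\le\sup_{v'\in\mathcal V}\langle w,v'\rangle+\varepsilon t/3.\tag{10}$$

By the separating hyperplane theorem, (10) yields $v'\in\mathcal V$ with $v_i\le v_i'+2\varepsilon t/3$ for all $i$. The first four entries of $v'$ are nonnegative, so the inclusion in Theorem 1 follows. The remaining margin covers the closure in the definition of $\mathcal C$. The last assertion of the theorem is (8).

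*1) Rewriting the weighted sum.* Set

$$\alpha_1=w_1+w_3,\qquad\alpha_2=w_2+w_4,\qquad m_1=w_3+w_4+w_5,$$
$$p_1=m_1-\alpha_1,\qquad p_2=w_5,\qquad m_2=\alpha_2+p_2.$$

The chain rule gives

$$\begin{aligned}\langle w,v\rangle={}&\alpha_1I(x;Y_1)+\alpha_2I(x;Y_2)+p_1I(x;Y_1|U)-m_2I(x;Y_2|U)\\&-m_1I(x;Y_1|V)+p_2I(x;Y_2|V).\end{aligned}\tag{11}$$

Suppose first that $p_1<0$. Since $I(x;Y_2|V)\le I(x;Y_2|U)$, the sum (11) is at most $\alpha_1I_1(K)+\alpha_2I_2(K)$ with $K=\mathbb Exx^H$. This equals $\langle w,v(K,0,0)\rangle$, so (10) holds. Otherwise, the weights satisfy the hypothesis of Theorem 3.

*2) Splitting the input.* Put $T=0$ on the event $\|x\|^2>Pt$. On its complement, define $T\ge1$ by Proposition 1(ii), applied to the conditional law with $\eta=\kappa^9$. Conditioning on $T$ changes each of the six mutual informations in (11) by at most $\log(N+1)$.

The event $T=0$ has probability $\pi\le1/P$. By the Gaussian bound and Jensen's inequality, its contribution to each of the six terms is at most

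$$\pi ct\log(1+c^3/\pi)\le ct\,\frac{\log(1+c^3P)}P.$$

We fix $P$ so that this is at most $\varepsilon t/100$. The exceptional values in Proposition 1(ii) contribute $\lesssim\eta t$. For these values and for $T=0$, we choose $K=Q=\Sigma=0$.

*3) The remaining values of $T$.* For such a value $\tau$, put $K_\tau=\mathbb E[xx^H|T=\tau]$. Then $\mathrm{Tr}K_\tau\le Pt$ and $I(x;Y_k|T=\tau)\le I_k(K_\tau)$.

By Theorem 2, the last four terms of (11), given $T=\tau$, can be replaced by their approximations $J_k$ with an error $\lesssim\kappa t$. Theorem 3 then provides $\Sigma_\tau\preceq Q_\tau\preceq K_\tau$, and (8) lets us replace $\bar I_k$ by $I_k$. Thus the conditional version of (11) exceeds $\langle w,v(K_\tau,Q_\tau,\Sigma_\tau)\rangle$ by an amount $\lesssim\kappa t$.

We average over $T$ and note that $\mathbb E\,\mathrm{Tr}K_T\le t$. Taking $\kappa$ small and then $t$ large proves (10). ∎

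## V. Maximization algorithm

The simplest point of the region is the single-user capacity, approximated by $\max_{\mathrm{Tr}\,Q\le t}\bar I(Q)$. The algorithm of [1] starts from $Q_0=I$. Given $Q_j$, it solves the canonical equations

$$\delta_l=\tfrac1t\mathrm{Tr}\big[C^{(l)}(I+C(\tilde\delta))^{-1}\big],\qquad\tilde\delta_l=\tfrac1t\mathrm{Tr}\big[\tilde C^{(l)}Q(I+\tilde C(\delta)Q)^{-1}\big]\tag{12}$$

with $Q=Q_j$. It then takes for $Q_{j+1}$ the waterfilling matrix of $\tilde C(\delta)$. It is shown in [1] that the maximizer is a fixed point and is the only possible limit. Convergence was observed there but not proved.

**Proposition 3.** *For every $m\ge1$, there is a channel with $L=2$, $r=2m$ and $t=8m$ on which the algorithm enters a cycle of period two. Its correlation matrices are positive definite, with eigenvalues independent of $m$. The same cycle is reached from every starting point whose first iterate is not already the maximizer.*

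*Proof.* Consider first

$$C^{(1)}=80I_m\oplus0,\quad C^{(2)}=0\oplus4I_m,\quad\tilde C^{(1)}=I_{4m}\oplus0,\quad\tilde C^{(2)}=0\oplus I_{4m}.$$

Every waterfilling matrix has the form $q_1I\oplus q_2I$, with $q_1=q$ and $q_2=2-q$. Put $(\gamma_1,\gamma_2)=(80,4)$. Equations (12) become

$$\delta_l=\frac{\gamma_l}{8(1+\gamma_l\tilde\delta_l)},\qquad\tilde\delta_l=\frac{q_l}{2(1+q_l\delta_l)}.$$

Thus $u_l=1/\delta_l$ is the positive root of $u^2-(a_l+3q_l)u-a_lq_l=0$, where $a_l=8/\gamma_l$. The next value of $q$ is the projection onto $[0,2]$ of

$$g(q)=1+\tfrac12\big(u_2(2-q)-u_1(q)\big).$$

Since $u_l\ge3q_l$, we have $du_l/dq_l=(3u_l+a_l)/(u_l+a_lq_l/u_l)\ge3$. Hence $g'\le-3$. Moreover $u_1(1)<3.2$, $u_2(1)>5.3$, $u_1(2)>6$ and $u_2(0)=2$. So $g(1)>2$ and $g(2)<0$.

Now add $\epsilon I$ to the four correlation matrices. The equations remain independent of $m$. At $\epsilon=0$, the Jacobian determinant for path $l$ is

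$$1-\frac{\gamma_l\tilde\delta_l}{1+\gamma_l\tilde\delta_l}\cdot\frac{q_l\delta_l}{1+q_l\delta_l}>0.$$

By the implicit function theorem, for small $\epsilon>0$ we still have $g'\le-2$, $g(1)>2$ and $g(2)<0$.

The distance from $q$ to the unique fixed point therefore at least doubles at each step, until $q$ reaches $0$ or $2$. From then on, $q$ alternates between these two values. The start $Q_0=I$ leads to $q=2$ at once. ∎

The convexity used in Section IV gives a replacement.

**Proposition 4.** *Let $\mathcal W(s)=\max_{\mathrm{Tr}\,Q\le t}\log|I+Q\tilde C(s)|$. Then $\mathcal W+\psi$ is convex in $\log s\in\mathbb R^L$, and*

$$\max_{\mathrm{Tr}\,Q\le t}\bar I(Q)=\min_{s>0}\{\mathcal W(s)+\psi(s)\}.$$

*For any minimizer $s_*$, the waterfilling matrix of $\tilde C(s_*)$ maximizes $\bar I$.*

*Proof.* The function $\mathcal W+\psi=\max_Qf(Q,\cdot)$ is a maximum of functions convex in $\log s$. The waterfilling matrix is unique, so Lemma 2 shows that it forms a saddle point of $f$ with $s_*$. ∎

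## VI. Conclusion

For two multipath Rayleigh channels with arbitrary correlation matrices, three nested Gaussian covariance matrices and time sharing achieve the capacity–equivocation region up to a $o(t)$ term. The single-user iterative waterfilling algorithm can cycle with only two paths, but the single-user problem is a convex program in $L$ variables.

The error term is not claimed to be uniform in the signal-to-noise ratio. The proof uses ideal interleaving, and it does not cover two independent private messages. The Gaussian optimization in Corollary 1 is in general not convex, and we have not given an algorithm for it.

## Appendix A. Proof of Proposition 1

Stack the observations as $o=Dx+n$, where $D$ consists of the blocks $\sqrt\lambda H$ and $\tilde C(b)^{1/2}$. On the box of Definition 1, the moments of $\|D\|$ up to order four are $\lesssim1$. The linear map $(W_l)_l\mapsto H$ has norm $\lesssim t^{-1/2}$ for the Frobenius norms.

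*(i)* For a Gaussian input,

$$\iota_\theta=\log|I+DQD^H|+o^H(I+DQD^H)^{-1}o-\|n\|^2.$$

Each of the last two terms is the squared norm of a standard Gaussian vector, and has variance $r+t$. The gradient of the first term in $D$ has norm $2\|(I+DQD^H)^{-1}DQ\|_F\le\sqrt{\mathrm{Tr}\,Q}$. By the Gaussian Poincaré inequality, this term has variance $\lesssim1$. Hence $\mathbb E|\iota_\theta-F(\theta)|\lesssim\sqrt t$.

*(ii)* Fix a receiver and a side information $Z\in\{U,V\}$. Then

$$\iota_\theta=-\log\int\exp\big(\|n\|^2-\|D(x-x')+n\|^2\big)\,dP(x'|Z).$$

Its gradient in $(n,(W_l)_l)$ has norm $\lesssim\sqrt t\,\|D\|+\|n\|$. The Poincaré inequality gives $\mathrm{var}(\iota_\theta|V,x)\lesssim t$.

The conditional mean $\mu_\theta=\mathbb E[\iota_\theta|V,x]$ is the relative entropy between the laws of $O_\theta$ given $x$ and given $Z$. It vanishes at $\theta=0$. Increasing a coordinate of $\theta$ by $\delta$ adds one observation. By the chain rule and the convexity of relative entropy, $\mu_\theta$ then increases by an amount between $0$ and $4Pt\delta\max(c,\mathbb E\|H\|^2)$. Thus $\mu_\theta/t$ is bounded and Lipschitz in $\theta$, with constants $\lesssim1$.

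Let $T$ record the values $\mu_\theta/t$, rounded to precision $\eta'$, on a grid of mesh $\eta'$ in the box. We do this for both receivers and both choices of $Z$. The number of values of $T$ is at most some $N(\eta',c,P)$. For every $\theta$ in the box, the oscillation of $\mu_\theta$ on $\{T=\tau\}$ is $\lesssim\eta't$.

By Bayes' rule, the information density under the conditional law is

$$\iota_\theta^\tau=\iota_\theta+\log P(\tau|Z)-\log P(\tau|Z,O_\theta).$$

Let $h_\tau=\mathbb E[-\log P(\tau|Z)\,|\,T=\tau]$. Nonnegativity of relative entropy gives $\mathbb E[-\log P(\tau|Z,O_\theta)\,|\,T=\tau]\le h_\tau$. Therefore, for all $\theta$ in the box,

$$\mathbb E\Big[\big|\iota_\theta^\tau-\mathbb E[\iota_\theta^\tau|T=\tau]\big|\ \Big|\ T=\tau\Big]\lesssim\eta't+\sqrt t+h_\tau.$$

Since $\mathbb Eh_T\le\log N$, we have $h_T\le2\eta^{-1}\log N$ for both choices of $Z$ with probability at least $1-\eta$. Taking $\eta'$ small and then $t$ large completes the proof. ∎

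## Appendix B. Proof of Lemma 1

Write $\langle\cdot\rangle$ for the expectation given $(V,O_\theta)$, and let $x'$ be a conditionally independent copy of $x$. Set

$$\xi=x-\langle x\rangle,\qquad\xi'=x'-\langle x\rangle,\qquad\rho=\langle n\rangle,\qquad M=\mathbb E[H\Phi H^H].$$

Admissibility gives $\mathrm{Tr}\,\Phi\le Pt$ and $\langle\|\xi\|^4\rangle\lesssim t^2$. Since $n=\rho-\sqrt\lambda H\xi$,

$$\mathbb E\rho\rho^H=I-\lambda M,\qquad\mathbb E[H\xi n^H]=-\sqrt\lambda M.\tag{13}$$

*Integration by parts.* Keep $V$, $x$ and the noises fixed. Then $\xi$ is the posterior mean of $d=x-x'=\xi-\xi'$. The posterior weight of $x'$ depends on $H$ only through $\exp(-\|\rho'\|^2)$, where $\rho'=n+\sqrt\lambda Hd=\rho-\sqrt\lambda H\xi'$. The derivative $\partial\xi_b/\partial\overline{H_{jk}}$ is therefore the posterior mean of $-\sqrt\lambda\,(d_b-\xi_b)\rho'_j\overline{d_k}$.

We apply Gaussian integration by parts to $\mathbb E[H\xi n^H]$, using $\mathbb E H_{ab}\overline{H_{jk}}=t^{-1}\sum_lC^{(l)}_{aj}\tilde C^{(l)}_{kb}$. With (13), this gives

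$$M=\frac1t\sum_lC^{(l)}\,\mathbb E\Big[(\rho-\sqrt\lambda H\xi')(\rho-\sqrt\lambda H\xi)^H\ (\xi'-\xi)^H\tilde C^{(l)}\xi'\Big].$$

The vectors $\xi$ and $\xi'$ are conditionally independent and centered. Expanding the product yields

$$M=\sum_lC^{(l)}\,\mathbb E\Big[e_l\,\rho\rho^H-\frac{\sqrt\lambda}tH\big\langle\xi\,(\xi^H\tilde C^{(l)}\xi)\big\rangle\rho^H-\frac\lambda tH\tilde\Phi\,\tilde C^{(l)T}\tilde\Phi^HH^H\Big].$$

Replace $e_l$ by $\bar e_l$ in the first term and use (13). We obtain $(I+\lambda C(\bar e))M=C(\bar e)+\Upsilon$, where $\Upsilon$ collects three remainders. Consequently,

$$\partial_\lambda F-h(\lambda,\bar e)=\mathrm{Tr}\big[(I+\lambda C(\bar e))^{-1}\Upsilon\big],$$

and the inverse has norm at most one.

We bound the three contributions by Hölder's inequality, using $\mathbb E\|\rho\|^4\lesssim t^2$ and $\mathbb E\|H\|^4\lesssim1$.

- The replacement of $e_l$ costs $\lesssim\mathbb E[|e_l-\bar e_l|\,\|\rho\|^2]\lesssim t\,(\mathbb E|e_l-\bar e_l|)^{1/2}$.
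- We have $\|\langle\xi(\xi^H\tilde C^{(l)}\xi)\rangle\|\lesssim t\|\Phi\|^{1/2}$. So the second term costs $\lesssim\mathbb E[\|\rho\|\,\|H\|\,\|\Phi\|_F^{1/2}]\lesssim t^{1/2}\chi^{1/4}$.
- We have $\|\tilde\Phi\|_F\le\mathrm{Tr}\,\Phi\le Pt$. So the third term costs $\lesssim\mathbb E[\|H\|^2\|\tilde\Phi\|_F]\lesssim\chi^{1/2}$.

*Concentration of $e_l$.* Realize $\theta'=(\lambda,b+\delta\mathbf 1_l)$ by adding the observation $(\delta\tilde C^{(l)})^{1/2}x+n''$. Then $\langle\iota_{\theta'}-\iota_\theta\rangle$ is the mutual information of this observation under the posterior law. By the Gaussian bound, it is at most $\delta te_l$. Hence

$$\delta t(\bar e_l-e_l)\le\delta t\Delta_l-\big\langle(\iota_{\theta'}-F(\theta'))-(\iota_\theta-F(\theta))\big\rangle.$$

It follows that $\mathbb E|e_l-\bar e_l|=2\,\mathbb E(\bar e_l-e_l)_+\le2\Delta_l+4\eta/\delta$. This proves (5). ∎

## Appendix C. Proof of Proposition 2

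*Existence of a maximizer.* The value $\Theta$ depends only on the law of the random measure $\mathrm{Law}(P_{x|V}\,|\,U)$, and every such law arises from some triple. Under the constraint $\mathbb Exx^H\preceq K$, these laws form a weakly compact set. Indeed, they are tight because the laws of $x$ are tight, and the constraint is closed by Fatou's lemma.

For $S\succ0$, consider $G_S$ as a function of the input law. It is weakly continuous on each set of laws with second moment $\mathsf m\le R$. The reason is that the output densities converge pointwise, are uniformly bounded, and have bounded second moments, so their entropies converge [22]. Also $0\le G_S\le t\log(1+\|S\|\mathsf m)$. By Markov's inequality, the conditional laws with $\mathsf m>R$ contribute uniformly little as $R\to\infty$. Thus $\Theta$ is continuous and attains its maximum $\Theta_*$.

*Doubling.* Take two independent copies $(U_j,V_j,x_j)$ of a maximizer. Centering does not change $\Theta$, so we assume $\mathbb Ex_j=0$. Put

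$$x_\pm=(x_1\pm x_2)/\sqrt2,\qquad\mathbf U=(U_1,U_2),\qquad\mathbf V=(V_1,V_2).$$

Both $x_+$ and $x_-$ satisfy the constraint. Let $A_\pm,A'_\pm,B_\pm,B'_\pm$ be observations of $x_\pm$ through the channels $S_1,S_1',S_2,S_2'$, with independent noises for the two signs.

Because $S_1\preceq S_1'$, we can realize $A'_\pm$ as the pair formed by $A_\pm$ and an observation through $S_1'-S_1$. The same holds for $B'_\pm$. Define

$$U_+=(\mathbf U,B_-),\quad V_+=(\mathbf V,B'_-),\qquad U_-=(\mathbf U,A_+),\quad V_-=(\mathbf V,A'_+).$$

Then $U_\pm$ is a function of $V_\pm$, so both triples $(U_\pm,V_\pm,x_\pm)$ are allowed. This is the step that requires the ordering.

Let $j=I(A_+;B_-|\mathbf U)$ and $j'=I(A'_+;B'_-|\mathbf V)$. Rotation invariance of the noise and the chain rule give

$$2G_{S_1}(x|U)=I(x_+;A_+|\mathbf U)+I(x_-;A_-|\mathbf U,A_+)=G_{S_1}(x_+|U_+)+G_{S_1}(x_-|U_-)+j.$$

Expanding in the opposite order gives the same identity for $S_2$, with the same $j$. The identities for $S_1'$ and $S_2'$ hold with $V$ and $j'$ in place of $U$ and $j$. Therefore

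$$2\Theta_*=\Theta(U_+,V_+,x_+)+\Theta(U_-,V_-,x_-)-(m_2-p_1)j-(m_1-p_2)j'.$$

Each of the first two terms on the right is at most $\Theta_*$. Hence $j=j'=0$.

The matrices $S_k$ are invertible, and Gaussian characteristic functions do not vanish. So $x_+$ and $x_-$ are independent given $\mathbf U$, and also given $\mathbf V$.

Bernstein's theorem states that two independent random vectors with independent sum and difference are Gaussian with equal covariance. We apply it conditionally, viewing the vectors as real. For every maximizer, $x$ given $U$ is then Gaussian with an almost surely constant real covariance matrix. The same holds for $x$ given $V$.

*Circularity and uniqueness.* A mixture of two maximizers, with the label included in $U$, is again a maximizer. Thus all maximizers have the same two conditional covariance matrices.

Since $(U,V,\mathrm ix)$ is a maximizer along with $(U,V,x)$, the conditional laws are circular. Their complex covariances satisfy $\Sigma\preceq Q\preceq K$, by the law of total covariance. Conversely, every such pair is realized by the Gaussian construction of Section II-C. This proves both assertions. ∎

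## Appendix D. Proof of Lemma 3

Let $Q\succ0$, and define

$$\mathcal E_l(s)=\tfrac1t\mathrm{Tr}\big[\tilde C^{(l)}(Q^{-1}+\tilde C(s))^{-1}\big]>0,\qquad\mathcal T(s)=\tfrac1t\nabla\nu(\mathcal E(s)).$$

Both $\mathcal E$ and $\nabla\nu$ reverse the entrywise order, so $\mathcal T$ preserves it. The range of $\mathcal T$ lies in a compact subset of $(0,\infty)^L$.

The fixed points of $\mathcal T$ correspond to the positive solutions of (12). By [1, Theorem 1], there is exactly one, denoted $\delta$. Monotone iteration then shows that

$$s\le\mathcal T(s)\ \Rightarrow\ s\le\delta,\qquad s\ge\mathcal T(s)\ \Rightarrow\ s\ge\delta.$$

The subgradients of $\psi$ at $s$ are the vectors $-te$, where $e$ attains the maximum defining $\psi(s)$. Such a vector satisfies $\nabla\nu(e)\le ts$, with equality in the coordinates where $e_l>0$. The gradient of $\log|I+Q\tilde C(s)|$ is $t\mathcal E(s)$.

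If $s$ minimizes $f(Q,\cdot)$ over $s\le\sigma$, the optimality condition gives such an $e$ with $e\ge\mathcal E(s)>0$. Then $s=\nabla\nu(e)/t\le\mathcal T(s)$, so $s\le\delta$.

If $s$ minimizes $f(Q,\cdot)$ over $s\ge\sigma$, it gives such an $e$ with $e\le\mathcal E(s)$. Then $s\ge\nabla\nu(e)/t\ge\mathcal T(s)$, so $s\ge\delta$.

An unconstrained minimizer satisfies both conclusions, and thus equals $\delta$. With $\tilde\delta=\mathcal E(\delta)$, this gives

$$\bar I(Q)=\log|I+C(\tilde\delta)|+\log|I+Q\tilde C(\delta)|-t\langle\delta,\tilde\delta\rangle,$$

which is the formula of [1], [2].

To prove the lemma, we may assume $\Sigma\succ0$ by continuity. Put $Q_u=\Sigma+u(Q-\Sigma)$ for $u\in[0,1]$. The derivative

$$\partial_uf(Q_u,s)=\mathrm{Tr}\big[(Q-\Sigma)(\tilde C(s)^{-1}+Q_u)^{-1}\big]$$

is nondecreasing in $s$.

Consider the minima of $f(Q_u,\cdot)$ over $s\le\sigma$, over all $s$, and over $s\ge\sigma$. Each is Lipschitz in $u$. Wherever it is differentiable, its derivative equals $\partial_uf$ at a minimizer. We have shown that the three minimizers are in increasing order, so the three derivatives are as well. Integrating over $u$ proves the lemma. ∎
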